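\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\pin}{\operatorname{Pin}}
\newcommand{\meand}{\mathcal{R}}
\newcommand{\walk}{\mathcal{W}}

\title{Enumeration of permutations with fixed pinnacle set\\ by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang (2022) found a recurrence for the number $|\sym_n(P)|$ of permutations of size $n$ with pinnacle set $P$, and expressed a weighted sum $q_n(P)$ of these numbers as a sum over Dyck meanders. His proof of the latter formula is a long computation, which Minnich (2021) replaced by a bijection. We give a short proof of both results. We write $|\sym_n(P)|$ using a product of first-order differential operators in one variable $z$. The recurrence comes from expanding in powers of $z$, and the meander formula from expanding in powers of $1+z$. The second expansion also gives a three-term recurrence, which lowers the cost of computing $|\sym_n(P)|$ for $|P|=k$ from $O(k^4+k^2\log n)$ to $O(k^2\log n)$ arithmetic operations.

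\medskip\noindent\textbf{Keywords:} permutation, pinnacle set, recurrence, differential operator
\end{abstract}

\section{Introduction}

Let $n\geq 1$, and let $\sym_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, written as words. A letter of $\pi\in\sym_n$ is a \tdef{pinnacle} if it has two neighbors and exceeds both. These letters form the \tdef{pinnacle set} $\pin(\pi)$, and we put $\sym_n(P)=\{\pi\in\sym_n : \pin(\pi)=P\}$. Throughout, $P=\{p_1>p_2>\cdots>p_k\}$ is a subset of $[n]$, and we set $p_0=n+1$ and $p_{k+1}=1$.

The numbers $|\sym_n(P)|$ appear in \cite{bouchard} under another name, and the problem of computing them quickly was raised in \cite{pin-2018}. The formulas in \cite{pin-2021} and \cite{pin-sagan} have at least exponentially many terms in $k$, and the recurrence in \cite{pin-marne} takes $O(nk^2)$ arithmetic operations. The main recurrence of \cite{fang}, restated below as Theorem~\ref{thm:rec}, takes $O(k^4+k^2\log n)$ operations by Proposition~1.1 of that article. Another recurrence with the same cost is given in \cite{minnich}. We reprove Fang's recurrence in a few lines, and we sharpen his bound as follows.

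\begin{prop}\label{prop:algo}
For $k\geq 1$, the number $|\sym_n(P)|$ can be computed with $O(k^2\log n)$ arithmetic operations.
\end{prop}

It was also asked in \cite{pin-2018} whether there is a simple expression for
\[
  q_n(P)=\sum_{Q\subseteq P}2^{|Q|}\,|\sym_n(Q)|.
\]
One was conjectured in \cite{pin-marne}, and \cite{fang} proved an equivalent formula in terms of lattice walks. Let $\walk_k$ be the set of sequences $r=(r_0,\ldots,r_k)$ with $r_0=0$ and all increments equal to $\pm1$. Those with no negative entry are the \tdef{Dyck meanders}, and they form the subset $\meand_k$. With $0^0=1$, the \tdef{weight} of $r$ is
\[
  w(r)=\prod_{m=0}^{k}(r_m+1)^{p_m-p_{m+1}}.
\]

\begin{thm}[Theorem~1.2 in \cite{fang}; Section~2 in \cite{minnich}]\label{thm:q}
For every $P\subseteq[n]$, we have
\[
  q_n(P)=2^{n-k-1}\sum_{r\in\walk_k}w(r).
\]
The sum may be restricted to $\meand_k$, except when $1\in P$ and $k$ is odd.
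\end{thm}

Fang states the formula over $\meand_k$ and does not mention the exception, but it is needed: for $n=1$ and $P=\{1\}$, the restricted formula gives $1/2$ instead of $1$. The version valid for all $P$ is due to Minnich.

We know of two earlier proofs of Theorem~\ref{thm:q}. Fang passes from cyclic permutations to weighted Motzkin paths, sums over the horizontal steps by Lagrange interpolation, derives a recurrence with a double sum, and solves it by an induction with alternating binomial sums and telescoping. Minnich's proof, the simpler of the two, is a bijection between decorated Motzkin walks and cyclic permutations with labeled letters. It consists of an algorithm in each direction, with seven lemmas and three propositions showing that they are well defined and mutually inverse.

Our proof needs neither the induction nor the labeled objects. A pinnacle is represented by the operator $(t-1)^2\frac{d}{dt}$, and any other letter by $2t\frac{d}{dt}$. In $q_n(P)$, a letter of $P$ may play either role, so the two operators are added. The theorem then comes from
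\[
  (t-1)^2+2t=t^2+1,
\]
because $(t^2+1)\frac{d}{dt}$ moves the exponent of a monomial up or down by one.

The tools are classical. The construction of permutations that we use is that of \cite{francon-viennot}, see also \cite{flajolet}. A variant of it is Fang's starting point, and its version on trees was recently applied to pinnacle sets in \cite{tang-yan}, for a question of $\gamma$-positivity. Encoding substitution rules by derivations is the idea of the grammars of \cite{chen}. The powers of $(t^2+1)\frac{d}{dt}$ generate the derivative polynomials of the tangent \citep{knuth-buckholtz}, which are related to valleys of permutations and to weighted Dyck prefixes in \cite{josuat-verges}. This corresponds to the case $P=[n]$. What we add is to let the operator depend on the letter, and to observe that one shift of the variable then gives all the results above.

In Section~\ref{sec:op} we prove the operator formula from scratch. We deduce the recurrences and Proposition~\ref{prop:algo} in Section~\ref{sec:rec}, and Theorem~\ref{thm:q} in Section~\ref{sec:q}, which can be read directly after Section~\ref{sec:op}. We do not revisit the separate problem of pinnacle orders treated in \cite{fang}.

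\section{Construction of permutations by differential operators}\label{sec:op}

Let $z$ be a variable and $t=1+z$. We use two operators on polynomials,
\[
  E=(1+z)\frac{d}{dz}=t\,\frac{d}{dt},
  \qquad
  U=z^2\frac{d}{dz}=(t-1)^2\frac{d}{dt}.
\]
In a product of operators, the rightmost one acts first.

\begin{prop}\label{prop:op}
Let $D_v=U$ for $v\in P$, and $D_v=2E$ for $v\in[n]\setminus P$. Then
\begin{equation}\label{eq:op}
  2^{|P|+1}\,|\sym_n(P)|=(D_1D_2\cdots D_n\,t)\big|_{t=1}.
\end{equation}
\end{prop}

\begin{proof}
Start from the one-letter word $z$. For $v=n,n-1,\ldots,1$ in turn, replace one occurrence of $z$
\begin{itemize}
\item by $zvz$, if $v\in P$;
\item by one of $zv$, $vz$ and $v$, if $v\notin P$.
\end{itemize}
Two letters $z$ are never adjacent, so different choices give different words. We call the sequence of words a \tdef{history}, and say that it is \tdef{complete} if its last word has no $z$, and is thus a permutation. We weight a history by a factor $2$ for each replacement of $z$ by $v$ alone.

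If we record a word with $j$ letters $z$ as $z^j$, then step $v$ sends $z^j$ to $jz^{j+1}$ when $v\in P$, and to $j(2z^j+2z^{j-1})$ otherwise. In both cases this is $D_vz^j$. The total weight of complete histories is therefore $(D_1\cdots D_n\,z)|_{z=0}$. As $D_nz=D_nt$, this is the right-hand side of \eqref{eq:op}.

In a complete history, the number of letters $z$ goes from $1$ to $0$ and rises $|P|$ times, so it falls $|P|+1$ times. Each complete history thus has weight $2^{|P|+1}$, and it remains to see that there are $|\sym_n(P)|$ of them.

For $\pi\in\sym_n$, let $\pi^{(v)}$ be the word obtained by contracting each maximal block of adjacent letters less than $v$ to a single $z$. In a history ending at $\pi$, the letters $z$ present after step $v$ are pairwise non-adjacent, and each becomes a non-empty block of letters less than $v$. The word after step $v$ must then be $\pi^{(v)}$. Now, for any $\pi$, we get $\pi^{(v)}$ from $\pi^{(v+1)}$ by replacing one $z$ with $v$, flanked by a $z$ on each side where $v$ has a smaller neighbor in $\pi$. Hence the only candidate, $z=\pi^{(n+1)},\pi^{(n)},\ldots,\pi^{(1)}=\pi$, is a history if and only if $\pin(\pi)=P$.
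\end{proof}

For instance, the permutation $25143$ has pinnacle set $\{5,4\}$, and its history is
\[
  z,\quad z5z,\quad z5z4z,\quad z5z43,\quad 25z43,\quad 25143.
\]

\section{Two recurrences for $|\sym_n(P)|$}\label{sec:rec}

Let $g_i=p_i-p_{i+1}-1$ for $0\leq i\leq k$, and suppose for the moment that $1\notin P$. In the order in which they act, the operators in \eqref{eq:op} are $g_0$ copies of $2E$, then $U$ followed by $g_i$ copies of $2E$ for $i=1,\ldots,k$, and finally $D_1=2E$. Using $Et=t$ and collecting the $n-k$ factors $2$, we get
\begin{equation}\label{eq:F}
  |\sym_n(P)|=2^{n-2k-1}\,(EF_k)\big|_{t=1},
  \qquad\text{where } F_0=t \text{ and } F_i=E^{g_i}UF_{i-1}.
\end{equation}
Writing the polynomials $F_i$ in a basis turns \eqref{eq:F} into a recurrence, and the powers of $z$ give that of Fang. Let $h_m$ be the sum of all monomials of degree $m$ in its arguments, with $h_m=0$ for $m<0$. For $\ell\geq1$ and $0\leq d\leq\ell$, put
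\[
  f(d,\ell,g)=\ell(\ell+1)\,h_{g-d}(\ell+1,\ell,\ldots,\ell+1-d).
\]

\begin{thm}[Theorem~4.1 in \cite{fang}]\label{thm:rec}
For $P\subseteq[n]$, define $c(i,j)$ for $0\leq j\leq i\leq k$ by $c(0,0)=1$ and
\[
  c(i+1,j)=\sum_{j'=0}^{\min(i,j)}f(j-j',\,i-j'+1,\,g_{i+1})\,c(i,j').
\]
Then $|\sym_n(P)|=2^{n-2k-1}c(k,k)$.
\end{thm}

\begin{proof}
If $1\in P$, then $g_k=-1$ and both sides vanish. Otherwise, let $e_j=z^j/j!$. For $j\geq1$ we have
\[
  Ue_j=j(j+1)\,e_{j+1},\qquad Ee_j=j\,e_j+e_{j-1}.
\]
Both operators kill constants, so we may compute modulo constants. In a term of $E^ge_{\ell+1}$ where the index drops $d$ times, each of the other $g-d$ applications of $E$ contributes the current index as a factor. Hence
\[
  E^gUe_\ell\equiv\sum_{d=0}^{\ell}f(d,\ell,g)\,e_{\ell+1-d}.
\]
Starting from $F_0\equiv e_1$ and taking $\ell=i-j'+1$ and $d=j-j'$, we obtain $F_i\equiv\sum_{j=0}^{i}c(i,j)\,e_{i-j+1}$ by induction on $i$. In \eqref{eq:F}, the value $(EF_k)|_{t=1}$ is the coefficient of $z$ in $F_k$, which is $c(k,k)$.
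\end{proof}

\begin{rmk}
In \cite{fang}, the argument $g_{i+1}$ is misprinted as $g_{j+1}$, and $c(i,j)$ is introduced as a weighted sum over prefixes of Dyck paths. That sum is the recurrence unrolled, each term $f(d,\ell,g)$ standing for an up step to height $\ell$ followed by $d$ down steps. The second expression given there,
\[
  f(d,\ell,g)=\ell(\ell+1)\sum_{m=0}^{d}(-1)^m\frac{(\ell+1-m)^g}{m!\,(d-m)!}\qquad(g\geq0),
\]
also follows from the change of variable. Indeed, expanding $e_{\ell+1}=(t-1)^{\ell+1}/(\ell+1)!$ and using $Et^j=jt^j$ gives
\[
  E^ge_{\ell+1}=\sum_{m=0}^{\ell+1}(-1)^m\frac{(\ell+1-m)^g}{m!}\cdot\frac{t^{\ell+1-m}}{(\ell+1-m)!}.
\]
The coefficient of $e_{\ell+1-d}$ in the last fraction is $1/(d-m)!$ if $m\leq d$, and $0$ otherwise.
\end{rmk}

As $E$ is diagonal on the powers of $t$, this basis gives a shorter recurrence.

\begin{prop}\label{prop:three}
Suppose that $1\notin P$. Let $u(0,1)=1$, let $u(0,j)=0$ for $j\neq1$, and let $u(i,0)=0$ for all $i$. For $1\leq i\leq k$ and $j\geq1$, let
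\[
  u(i,j)=j^{\,p_i-p_{i+1}}\bigl(u(i-1,j-1)-2u(i-1,j)+u(i-1,j+1)\bigr).
\]
Then $u(i,j)=0$ for $j>i+1$, and $|\sym_n(P)|=2^{n-2k-1}\sum_{j=1}^{k+1}u(k,j)$.
\end{prop}

\begin{proof}
The polynomials $G_i=EF_i$ are divisible by $t$, and $G_0=t$. Since $U=(t-2+t^{-1})E$, we have
\[
  G_i=E^{\,p_i-p_{i+1}}\bigl((t-2+t^{-1})\,G_{i-1}\bigr).
\]
Thus $G_i$ has degree at most $i+1$, and its coefficient of $t^j$ is $u(i,j)$. We conclude by \eqref{eq:F}.
\end{proof}

For instance, for $n=6$ and $P=\{6,5\}$, the rows of $u$ are $(1)$, $(-2,2)$ and $(6,-96,162)$, which gives $|\sym_6(P)|=2\cdot72=144$.

\begin{proof}[Proof of Proposition~\ref{prop:algo}]
If $1\in P$, the answer is $0$. Otherwise, we fill in the $O(k^2)$ entries $u(i,j)$ with $j\leq i+1$. Each takes $O(\log n)$ operations by repeated squaring, and so does the final power of $2$.
\end{proof}

\begin{rmk}
The abstract of \cite{fang} announces $O(k^4+k\log n)$ operations, whereas the bound proved in its text is $O(k^4+k^2\log n)$. If taking a remainder counts as one operation, a standard trick brings our cost down to $O(k^2+k\log n)$, which is within both. With $B=(k+1)^n+k+2$, the power $j^a$ is the remainder of $B^a$ modulo $B-j$ for all $1\leq j\leq k+1$ and $a\leq n$, so one exponentiation for each row of $u$ is enough. The integers involved are too large for this to help in practice.
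\end{rmk}

\section{The weighted sum $q_n(P)$}\label{sec:q}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Apply Proposition~\ref{prop:op} to every subset $Q$ of $P$ and add the results. By distributivity,
\[
  2q_n(P)=(A_1A_2\cdots A_n\,t)\big|_{t=1},
\]
where $A_v=2E$ for $v\notin P$, and $A_v=U+2E=(t^2+1)\frac{d}{dt}$ for $v\in P$. For every integer $j$, we have
\[
  A_v\,t^j=
  \begin{cases}
    2j\,t^j & \text{if } v\notin P,\\
    j\,t^{j+1}+j\,t^{j-1} & \text{if } v\in P.
  \end{cases}
\]
The terms in the expansion of $A_1\cdots A_n\,t$ are therefore indexed by the walks $r\in\walk_k$, where $r_m+1$ is the exponent of $t$ after $m$ operators of the second kind. The operators applied to $t^{r_m+1}$ are the $A_v$ with $p_m>v\geq p_{m+1}$, and each contributes a factor $r_m+1$. The $n-k$ operators with $v\notin P$ each contribute a further factor $2$. The term of $r$ thus has coefficient $2^{n-k}w(r)$, and setting $t=1$ gives the formula.

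A walk outside $\meand_k$ has $r_m=-1$ for some $m$. Its weight then contains the factor $0^{p_m-p_{m+1}}$, which is zero unless $m=k$ and $p_k=1$. As $r_k=-1$ forces $k$ to be odd, the last claim follows.
\end{proof}

When $1\in P$ and $k$ is odd, the walks that first reach $-1$ at their last step have positive weight, so the sum over $\meand_k$ is too small. Theorem~\ref{thm:q} thus covers every case in which the restricted formula is true.

As an example, for $n=4$ and $P=\{4,3\}$, the operators $A_4,A_3,A_2,A_1$ give in turn
\[
  t\ \mapsto\ t^2+1\ \mapsto\ 2t^3+2t\ \mapsto\ 12t^3+4t\ \mapsto\ 72t^3+8t,
\]
so $q_4(P)=40$. Directly, the pinnacle sets $\varnothing$, $\{3\}$ and $\{4\}$ account for $8$, $4$ and $12$ permutations, and $8+2\cdot4+2\cdot12=40$.

\begin{rmk}
The two earlier proofs can be located in this picture. Up to normalization, Fang's Motzkin paths are the terms of $A_1\cdots A_n\,t$ expanded in powers of $z$, and his induction carries out the passage to powers of $t$ one coefficient at a time. Minnich's decorated walks are the terms of the expansion in powers of $t$, counted with multiplicity, and his bijection matches them with labeled permutations. Here the two expansions agree because they are expansions of the same polynomial. We also see why $q_n(P)$ has a simpler form than $|\sym_n(P)|$, a point raised in \cite{fang}: adding $2E$ to $U$ cancels the middle term of $Ut^j=j(t^{j+1}-2t^j+t^{j-1})$.
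\end{rmk}

\end{document}
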